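\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}

\title{Regular Foliations on Rational Fibrations over Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Touzet's conjecture predicts that a regular foliation on a rationally connected manifold has rationally connected leaves. We do not settle this conjecture. We treat the next case, where the rational quotient is a curve, and show that regular foliations can then be of general type and have Zariski dense leaves. Examples exist on a smooth projective model of $C\times\PP^{2m}$, for every curve $C$ of genus at least two and every $m\geq1$.
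\end{abstract}

\section{Introduction}

A \emph{regular foliation by curves} $\FF$ on a complex projective manifold $X$ is a nowhere vanishing section of $T_X\otimes K_\FF$, for a line bundle $K_\FF$ called its \emph{canonical bundle}. The foliation is of \emph{general type} if $K_\FF$ is big.

Regular foliations are expected to be scarce on manifolds with many rational curves. Brunella classified them on surfaces \cite{brunella}, and none of those on a uniruled surface is of general type. In any dimension, Touzet conjectured that a regular foliation on a rationally connected manifold is algebraically integrable with rationally connected leaves, see \cite{druel}. Druel proved this for weak Fano manifolds \cite{druel}. In codimension one, Druel, Pereira, Pym and Touzet extended his result to foliations with a small singular set \cite{dppt}, and Cascini and Spicer developed a minimal model program for regular foliations \cite{cs}. Positive characteristic is studied in \cite{fmst}.

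\medskip

The conjecture concerns manifolds whose rational quotient, the base of the maximal rationally connected fibration, is a point. Here we ask what happens when this quotient is a curve $C$ of genus at least two. The obvious regular foliations by curves are then the $\PP^1$-bundles and the suspensions of representations of $\pi_1(C)$. In both cases $K_\FF$ fails to be big on the fibres over $C$. Brunella's classification and Touzet's conjecture might suggest that this always happens. We show that it does not. The precise statements are Theorem \ref{main} and Corollary \ref{even}.

\begin{theorem}
Let $C$ be a smooth projective curve of genus at least $2$ and let $n\geq3$. There is a projective manifold $X$, birational to $C\times\PP^{n-1}$, with a regular foliation by curves $\FF$ such that:
\begin{enumerate}
\item the leaf through a very general point is Zariski dense;
\item $K_\FF$ is globally generated, big if $n$ is odd, and of Iitaka dimension $n-1$ if $n$ is even.
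\end{enumerate}
\end{theorem}

For $n=3$, the manifold is the blow-up of a smooth curve in the product of $C$ and a rational surface. Dimension three is the smallest possible for a uniruled example of general type. A smaller rational quotient would disprove Touzet's conjecture. That conjecture remains open, and Proposition \ref{obstruction} shows that our construction cannot give a counterexample to it.

\medskip

The closest earlier examples that we know are those of Hwang and Viehweg \cite{hv}. A smooth hypersurface in a holomorphic symplectic manifold carries a regular \emph{characteristic foliation}. They proved that, in ambient dimension at least four, it is not algebraically integrable when the hypersurface is of general type. See also \cite{ac}.

We replace the symplectic manifold by a product of Poisson surfaces. A hypersurface of a Poisson manifold is usually tangent to some of the degenerate leaves, and its characteristic foliation is singular there. This does not happen if the linear system contracts the degeneracy curves of the factors. One of our factors is the compactified cotangent bundle of $C$. Its contraction, the cone over the canonical curve, was used by Donagi, Ein and Lazarsfeld as a degeneration of K3 surfaces \cite{del}.

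\medskip

Section \ref{foliations} contains the transversality statement, and Section \ref{surfaces} the two surfaces that we need. In Section \ref{results} we construct the odd dimensional examples and prove that they have no first integrals. Section \ref{applications} treats even dimensions and the limits of the method.

\section{Characteristic foliations}\label{foliations}

All varieties are defined over $\CC$. Let $W$ be a manifold with a Poisson bivector $\pi$, and let $\pi^\sharp:\Omega^1_W\to T_W$ be the contraction with $\pi$. For rational functions $f,h$ we write
\[
\xi_f=\pi^\sharp(df),\qquad \{f,h\}=\xi_f(h),
\]
so that $[\xi_f,\xi_h]=\xi_{\{f,h\}}$.

Let $H$ be a section of a line bundle $L$ on $W$, with zero locus $X$. Along $X$, the differential $dH$ is a well defined section of $\Omega^1_W\otimes L$. Put
\[
v_H=\pi^\sharp(dH)\in H^0\big(X,(T_W\otimes L)|_X\big).
\]
Suppose that $v_H$ vanishes nowhere. Then neither does $dH$, so $X$ is smooth. Since $\pi(dH,dH)=0$, the field $v_H$ is tangent to $X$. It therefore defines a regular foliation by curves with canonical bundle $L|_X$, the \emph{characteristic foliation} of $X$.

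\subsection{Transversality lemma}

Every bivector on a surface is Poisson, and a sum of such bivectors is a Poisson bivector on the product of the surfaces.

\begin{definition}
An \emph{admissible surface} is a triple $(S,\pi,L)$. Here $S$ is a smooth projective surface, $\pi$ is a non-zero section of $\wedge^2T_S$, and $L$ is a big and globally generated line bundle which is trivial on each reduced irreducible component of the zero set of $\pi$.
\end{definition}

\begin{lemma}\label{transversality}
Let $(S_i,\pi_i,L_i)$ be finitely many admissible surfaces. Put
\[
W=\prod_i S_i,\qquad \pi=\sum_i\pi_i,\qquad L=\boxtimes_i L_i.
\]
For a general $H\in H^0(W,L)$, the field $v_H$ vanishes nowhere. Moreover, $X=\{H=0\}$ is smooth and irreducible, and $L|_X$ is big and globally generated.
\end{lemma}

\begin{proof}
Let $U_i\subseteq S_i$ be the open set where $\pi_i\neq0$. Then $W$ is covered by finitely many sets $U_I\times Z$. Here $I$ is a subset of the indices, $U_I=\prod_{i\in I}U_i$, and $Z$ is a product of irreducible components of the zero sets of the $\pi_i$ with $i\notin I$. It suffices to treat one such set.

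The variety $Z$ is projective and integral, and $\boxtimes_{i\notin I}L_i$ is trivial on it. Hence $H|_{U_I\times Z}$ is the pull-back of a section $\overline H$ of $\boxtimes_{i\in I}L_i$ on $U_I$. As $H$ varies, the sections $\overline H$ generate this line bundle. By Bertini's theorem, a general $\overline H$ satisfies $d\overline H\neq0$ at each of its zeros. When $I$ is empty, this says that $\overline H$ is a non-zero constant, so $X$ misses $Z$.

At a point of $X\cap(U_I\times Z)$, the component of $dH$ along the factors in $I$ is $d\overline H\neq0$. The map $\pi^\sharp$ is block diagonal, and it is invertible on these factors. Thus $v_H\neq0$ at that point.

The morphism defined by $L$ has an image of dimension $\dim W\geq2$, so a general $X$ is irreducible, again by Bertini's theorem. Finally, $L|_X$ is globally generated and $(L|_X)^{\dim X}=L^{\dim W}>0$.
\end{proof}

\section{Two Poisson surfaces}\label{surfaces}

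Fix a smooth projective curve $C$ of genus $g\geq2$ and a basis $\omega_1,\dots,\omega_g$ of $H^0(C,K_C)$.

\subsection{The cotangent bundle of a curve}

Let $S$ be the $\PP^1$-bundle over $C$ obtained by adding a section at infinity $\Delta$ to $T^*C$. Let $C_0$ be the zero section and put $L_S=\OO_S(C_0)$. If $x$ is a local coordinate on $C$, we write $\lambda=p\,dx$ for the tautological form.

\begin{lemma}\label{ruled}
The canonical bivector $\pi_S=\partial_p\wedge\partial_x$ extends to $S$, and $(S,\pi_S,L_S)$ is admissible. The rational functions $1,\omega_1/\lambda,\dots,\omega_g/\lambda$ form a basis of $H^0(S,L_S)$.
\end{lemma}

\begin{proof}
With $u=1/p$ we have $\pi_S=-u^2\,\partial_u\wedge\partial_x$. So $\pi_S$ is holomorphic with zero set $\Delta$. Since $C_0\cap\Delta=\emptyset$, the bundle $L_S$ is trivial on $\Delta$.

Over a coordinate chart of $C$, a function with at most a simple pole along $C_0$ has the form $c(x)+a(x)/p$. Globally, $c$ is a holomorphic function on $C$ and $a\,dx$ is a holomorphic $1$-form. This gives the basis. The section $1$ generates $L_S$ outside $C_0$. The other sections generate it along $C_0$, because $|K_C|$ has no base points. Finally, $L_S^2=C_0^2=2g-2>0$.
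\end{proof}

\subsection{A rational surface}

In $\PP^2$, with coordinates $x_0,x_1,x_2$, choose a smooth cubic $\{e=0\}$ and a smooth quartic $\{q=0\}$ meeting transversally. Let $R$ be the blow-up of their twelve common points. Let $E$ and $Q$ be the strict transforms of the two curves, which are disjoint. As $E$ is anticanonical, there is a bivector $\pi_R$ with zero divisor $E$. Put $L_R=\OO_R(Q)$.

\begin{lemma}\label{rational}
The triple $(R,\pi_R,L_R)$ is admissible.
\end{lemma}

\begin{proof}
The section $q$ of $L_R$ has no zeros on $E$, so it trivializes $L_R|_E$. The bundle $L_R(-E)$ is the pull-back of $\OO_{\PP^2}(1)$, so the sections $ex_0,ex_1,ex_2$ generate $L_R$ outside $E$. Finally, $L_R^2=16-12=4$.
\end{proof}

We will need some iterated brackets on $R$. Define
\[
a=\frac{ex_0}{q},\qquad b_0=\frac{ex_1}{q},\qquad b_{k+1}=\{a,b_k\}.
\]

\begin{lemma}\label{brackets}
For every $k\geq0$ we have $db_k\wedge db_{k+1}\neq0$.
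\end{lemma}

\begin{proof}
The $2$-form inverse to $\pi_R$ has a simple pole along $E$, and its residue is a non-zero holomorphic $1$-form on $E$. At a general point of $E$, the function $t=a$ is a local equation of $E$. We can complete it to local coordinates $(t,w)$ such that $w|_E$ is a flat coordinate of the elliptic curve and
\[
\pi_R=t\,(1+O(t))\,\partial_t\wedge\partial_w.
\]
Let $y(w)$ be the non-constant elliptic function $(x_1/x_0)|_E$. Then $b_0=y(w)\,t+O(t^2)$, and by induction
\[
b_k=y^{(k)}(w)\,t^{k+1}+O(t^{k+2}).
\]
Writing $z=y^{(k)}$, we obtain
\[
db_k\wedge db_{k+1}=\Big(\big((k+1)zz''-(k+2)z'^2\big)\,t^{2k+2}+O(t^{2k+3})\Big)\,dt\wedge dw.
\]
The elliptic function $z$ has poles, so it also has a zero. Near such a zero $w_0$, write $z=c(w-w_0)^r+\cdots$ with $c\neq0$ and $r\geq1$. Then
\[
(k+1)zz''-(k+2)z'^2=-c^2r(r+k+1)(w-w_0)^{2r-2}+\cdots,
\]
which is not identically zero.
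\end{proof}

\section{The hypersurface and its first integrals}\label{results}

\subsection{Definitions}

Fix $m\geq1$. Let $T=R^m$, with the product Poisson structure and the line bundle $L_T=L_R^{\boxtimes m}$. Put $W=S\times T$ and $L=L_S\boxtimes L_T$. By Lemma \ref{ruled}, a section of $L$ has the form
\[
H=s_0+\sum_{i=1}^g\frac{\omega_i}{\lambda}\,s_i,\qquad s_0,\dots,s_g\in H^0(T,L_T).
\]
We take $H$ general. By Lemmas \ref{transversality}, \ref{ruled} and \ref{rational}, its zero locus $X$ is a connected projective manifold of dimension $2m+1$, and its characteristic foliation $\FF$ is regular.

Put $f_i=s_i/s_0\in\CC(T)$ and $\xi_i=\xi_{f_i}$. In a coordinate $x$ of $C$, write $\omega_i=a_i(x)\,dx$.

\begin{proposition}\label{birational}
The projection $X\to C\times T$ is birational, and it maps $\FF$ to the foliation generated by
\begin{equation}\label{field}
\partial_x+\sum_{i=1}^g a_i(x)\,\xi_i.
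\end{equation}
\end{proposition}

\begin{proof}
In $T^*C\times\{s_0\neq0\}$, the hypersurface $X$ has the local equation
\[
p+\sum_i a_i(x)f_i=0.
\]
This open subset of the irreducible variety $X$ is a graph over $C\times\{s_0\neq0\}$. The Hamiltonian field of the equation is
\[
\partial_x-\Big(\sum_i a_i'(x)f_i\Big)\partial_p+\sum_i a_i(x)\,\xi_i,
\]
and it projects to \eqref{field}.
\end{proof}

This is the classical extended phase space construction: $\FF$ compactifies a time-dependent Hamiltonian system on $T$ whose time runs over $C$.

\subsection{Main results}

The next lemma separates the variables in a first integral. Its proof follows the usual argument for the linear independence of iterated integrals, compare \cite{chen}.

\begin{lemma}\label{separation}
Let $Y$ be a smooth variety and let $Z\subsetneq Y$ be a smooth irreducible closed subvariety with ideal sheaf $\mathcal I$. Let $\eta_1,\dots,\eta_g$ be rational vector fields on $Y$, regular near $Z$, such that
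\[
\eta_i(\OO_Y)\subseteq\mathcal I,\qquad \eta_i(\mathcal I)\subseteq\mathcal I^2.
\]
Suppose that $\Phi\in\CC(C\times Y)$ satisfies
\begin{equation}\label{integral}
d_C\Phi+\sum_i\eta_i(\Phi)\,\omega_i=0,
\end{equation}
where $d_C$ is the differential along $C$. Then $\Phi\in\CC(Y)$, and $\eta_i(\Phi)=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $D$ be the exceptional divisor of the blow-up of $Z$, with $D=Z$ if $Z$ is a divisor. Its valuation $\nu$ is the $\mathcal I$-adic order. By the Leibniz rule, $\eta_i(\mathcal I^k)\subseteq\mathcal I^{k+1}$ for all $k$. It follows that $\nu(\eta_i\varphi)\geq\nu(\varphi)+1$ for every non-zero $\varphi\in\CC(Y)$.

Choose \'etale coordinates $t,z_1,z_2,\dots$ at the generic point of $D$, with $t$ an equation of $D$. Expansion in $t$ embeds $\CC(C\times Y)$ in $\CC(C\times D)((t))$, and $d_C$ acts on the coefficients. The inequality above gives
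\[
\eta_i=t\Big(\alpha_i\,t\partial_t+\sum_j\beta_{ij}\,\partial_{z_j}\Big),\qquad \alpha_i,\beta_{ij}\in\CC(D)[[t]].
\]

Write $\Phi=\sum_{k\geq k_0}\Phi_kt^k$. We prove by induction that $\Phi_k\in\CC(D)$. Assume this for all indices smaller than $k$. The coefficient $c_{ik}$ of $t^k$ in $\eta_i(\Phi)$ involves only these earlier coefficients, so it belongs to $\CC(D)$. By \eqref{integral},
\[
d_C\Phi_k=-\sum_i c_{ik}\,\omega_i.
\]
For a general point $d\in D$, the rational function $\Phi_k(\cdot,d)$ on $C$ thus has a holomorphic differential. It has no poles, so it is constant. This completes the induction.

We conclude that $d_C\Phi=0$, so $\Phi\in\CC(Y)$. Since the $\omega_i$ are linearly independent, \eqref{integral} now gives $\eta_i(\Phi)=0$ for each $i$.
\end{proof}

\begin{lemma}\label{order}
For a general $H$, the fields $\xi_1,\dots,\xi_g$ satisfy the hypotheses of Lemma \ref{separation} with $Y=T$ and $Z=E^m$.
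\end{lemma}

\begin{proof}
The bundle $L_T$ is globally generated and trivial on $Z$. Hence a general $s_0$ has no zeros on $Z$, and each $f_i$ is regular near $Z$ and constant on $Z$. On the $j$-th factor, take local coordinates $(t_j,w_j)$ with $E=\{t_j=0\}$. For suitable units $u_j$,
\[
\xi_i=\sum_{j=1}^m t_ju_j\Big(\frac{\partial f_i}{\partial t_j}\,\partial_{w_j}-\frac{\partial f_i}{\partial w_j}\,\partial_{t_j}\Big).
\]
Here $\mathcal I=(t_1,\dots,t_m)$, and $\partial f_i/\partial w_j\in\mathcal I$ because $f_i$ is constant on $Z$. So $\xi_i(w_j)\in\mathcal I$ and $\xi_i(t_j)\in\mathcal I^2$.
\end{proof}

It remains to see that the $\xi_i$ have no common first integral on $T$. Two of them suffice, whatever the value of $m$.

\begin{proposition}\label{generation}
Put $F_0=f_2$ and $F_{k+1}=\{f_1,F_k\}$. For a general $H$,
\[
dF_0\wedge\dots\wedge dF_{2m-1}\neq0.
\]
Consequently, $\xi_{F_0},\dots,\xi_{F_{2m-1}}$ span the tangent space of $T$ at a general point.
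\end{proposition}

\begin{proof}
The condition is Zariski open in the triples $(s_0,s_1,s_2)$ with $s_0\neq0$, so one example is enough. Write $(y_1,\dots,y_m)$ for a point of $R^m$, and take $s_0=\prod_jq(y_j)$. For any constants $c_1,\dots,c_m$, we can choose $s_1$ and $s_2$ so that
\[
f_1=\sum_jc_j\,a(y_j),\qquad f_2=\sum_jb_0(y_j).
\]
Functions on different factors Poisson commute, so
\[
F_k=\sum_jc_j^k\,b_k(y_j).
\]

Expand $dF_0\wedge\dots\wedge dF_{2m-1}$ as a polynomial in the $c_j$. Each factor of $T$ is a surface, so a non-zero term assigns exactly two of the indices $0,\dots,2m-1$ to each factor. The exponent of $c_j$ is the sum of the two indices assigned to the $j$-th factor.

Consider the monomial $\prod_jc_j^{4j-3}$. The first factor must receive the indices $0$ and $1$. The second must then receive $2$ and $3$, and so on. The coefficient of this monomial is therefore
\[
\bigwedge_{j=1}^m\big(db_{2j-2}\wedge db_{2j-1}\big)(y_j),
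\]
which is non-zero by Lemma \ref{brackets}. The last assertion follows because $T$ is generically symplectic.
\end{proof}

We use the following theorem of Bonnet \cite{bonnet}: if an algebraic foliation on an irreducible complex variety has no non-constant rational first integral, then the leaf through a very general point is Zariski dense.

\begin{theorem}\label{main}
For a general $H$, the projective manifold $X$ is birational to $C\times\PP^{2m}$, and its characteristic foliation $\FF$ is regular. The bundle $K_\FF$ is big and globally generated, and it is big on the general fibre of $X\to C$. Every rational first integral of $\FF$ is constant, and the leaf through a very general point is Zariski dense.
\end{theorem}

\begin{proof}
The variety $T$ is rational, so the first assertion follows from Proposition \ref{birational}. Lemma \ref{transversality} shows that $\FF$ is regular and that $K_\FF=L|_X$ is big and globally generated. The morphism defined by $K_\FF$ is generically finite, and so is its restriction to a general fibre over $C$.

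Let $\Phi$ be a rational first integral. By Proposition \ref{birational}, it satisfies \eqref{integral} with $\eta_i=\xi_i$. By Lemmas \ref{separation} and \ref{order}, it is a function on $T$ annihilated by $\xi_1$ and $\xi_2$. It is then annihilated by their iterated Lie brackets, which include all the $\xi_{F_k}$. Proposition \ref{generation} shows that $\Phi$ is constant, and Bonnet's theorem finishes the proof.
\end{proof}

\begin{example}
Take $m=1$. Let $\Gamma\subset C\times R$ be defined by
\[
s_0=0,\qquad \sum_i\omega_is_i=0.
\]
Both equations move in linear systems without base points, so $\Gamma$ is a smooth curve. The equation of $X$ is linear on the fibres of $S\times R\to C\times R$, with these two sections as coefficients. Thus $X$ is the blow-up of $C\times R$ along $\Gamma$. Its foliation satisfies
\[
K_\FF^3=L^4=6\,L_S^2\,L_R^2=48(g-1).
\]
\qed
\end{example}

\section{Applications}\label{applications}

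\subsection{Even dimensions}

\begin{corollary}\label{even}
With $X$ as in Theorem \ref{main}, the manifold $X\times\PP^1$ has a regular foliation by curves whose leaf through a very general point is Zariski dense. Its canonical bundle is globally generated and has Iitaka dimension $2m+1$.
\end{corollary}

\begin{proof}
Let $\tau$ be an affine coordinate on $\PP^1$. Pull $\omega_1$ back to $X$, so that $\omega_1(v_H)$ is a section of $K_\FF$. The twisted field
\[
v_H+\omega_1(v_H)\,\partial_\tau
\]
vanishes nowhere, because its first component does not. It defines a regular foliation whose canonical bundle is the pull-back of $K_\FF$.

On $C\times T\times\PP^1$, a rational first integral $\Phi$ satisfies \eqref{integral} with
\[
\eta_1=\xi_1+\partial_\tau,\qquad \eta_i=\xi_i\quad(i\geq2).
\]
The field $\partial_\tau$ has a double zero at infinity. Together with Lemma \ref{order}, this shows that Lemma \ref{separation} applies with $Z=E^m\times\{\infty\}$. Hence $\Phi$ is a function on $T\times\PP^1$ annihilated by $\eta_1$ and $\eta_2$.

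We have $(\operatorname{ad}\eta_1)^k(\eta_2)=\xi_{F_k}$. By Proposition \ref{generation}, $\Phi$ depends only on $\tau$. Then $\eta_1(\Phi)=0$ shows that it is constant, and we conclude by Bonnet's theorem.
\end{proof}

\subsection{Rationally connected manifolds}

A regular foliation with big and globally generated canonical bundle cannot have rational curves as leaves, since it would have degree $-2$ on them. A rationally connected hypersurface in Lemma \ref{transversality} would therefore disprove Touzet's conjecture. We show that no choice of surfaces gives one.

\begin{proposition}\label{obstruction}
Let $X$ be as in Lemma \ref{transversality}, with at least two factors. Then $X$ has a non-zero holomorphic form of degree $1$ or of degree $\dim X$. In particular, it is not rationally connected.
\end{proposition}

\begin{proof}
The bundle $L$ is big on the fibres of each projection $W\to S_i$, so $X$ meets all these fibres and dominates $S_i$. If some $S_i$ has a non-zero holomorphic $1$-form, its pull-back to $X$ is non-zero.

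Otherwise, $H^1(S_i,K_{S_i})=0$ for every $i$. Let $D_i\in|L_i|$ be a general member, which is smooth and connected. Admissibility gives $K_{S_i}\cdot L_i=0$, so $D_i$ has genus $1+L_i^2/2\geq2$. The residue map
\[
H^0(S_i,K_{S_i}\otimes L_i)\longrightarrow H^0(D_i,K_{D_i})
\]
is surjective, so its source is non-zero. The product of non-zero sections of the $K_{S_i}\otimes L_i$ is a section of $K_W\otimes L$. It does not vanish identically on $X$, because $X$ is irreducible and dominates every factor. By adjunction, it restricts to a non-zero section of $K_X$.
\end{proof}

This proof uses the product structure, which leaves the following problem.

\begin{question}
Is there a projective Poisson manifold with a big and globally generated line bundle having a section $H$ such that $v_H$ vanishes nowhere and $\{H=0\}$ is rationally connected?
\end{question}

\end{document}
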